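\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\vec S}
\newcommand{\bn}{\vec n}
\newcommand{\bv}{\vec\nu}

\begin{document}

\title{Chirality by Disorder: the Energy Landscape of the Pyrochlore
Antiferromagnet with Random Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weak bond disorder selects a collinear ground state on a single
antiferromagnetic tetrahedron of classical Heisenberg spins. We prove that
on the full pyrochlore lattice the outcome is reversed, however weak the
disorder. With probability tending to one, every local energy minimum of
$N$ spins is noncoplanar on all but $O(N^{2/3}\ln N)$ tetrahedra and has
$O(N^{2/3}\ln N)$ zero modes. The entropy per spin is $\ln T+O(1)$, so that
no finite fraction of the ground state degrees of freedom of the pure
magnet survives. We also prove that the energy landscape is rugged: there
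are exponentially many local minima separated by barriers of any prescribed
height, which may exceed the mean exchange.
\end{abstract}

\maketitle

Antiferromagnets built from corner-sharing tetrahedra owe their unusual
behaviour to an enormous number of classical ground
states~\cite{Ramirez,Villain79}. For Heisenberg spins on the pyrochlore
lattice a quarter of all degrees of freedom can fluctuate at no cost in
energy, and the magnet stays liquid down to the lowest
temperatures~\cite{MC}. Real compounds often freeze instead.
Y$_2$Mo$_2$O$_7$ has a sharp spin glass transition~\cite{Gingras}, and the
disorder found in its bond lengths~\cite{Booth} raises the question of what
a small random component of the exchange does to the degenerate states.

This question was taken up by Bellier-Castella, Gingras, Holdsworth and
Moessner~\cite{BGHM}. They proved that, to first order in the disorder, an
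isolated tetrahedron has a collinear ground state. For the lattice they
argued, with support from Monte Carlo simulation, that closed loops force
the spins to cant, and that this produces a rugged landscape with barriers
of the order of the disorder strength. Later simulations and replica
calculations point to a spin glass transition~\cite{SC,ACSS,Tam}, with
freezing of the scalar chirality~\cite{Tam} and a low temperature specific
heat of $1$ per spin in place of $3/4$~\cite{SC,ACSS}. There is also a
theory of the Goldstone modes of the frozen state~\cite{GC}. On the
kagom\'e lattice, where the terms of the weakly disordered Hamiltonian can
be minimised together, numerical and counting arguments indicate
exponentially many noncoplanar ground states~\cite{BZM}. For the pyrochlore
magnet with independent random bonds, however, we know of no proof on the
selected states or their barriers that goes beyond one tetrahedron.

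In this paper we treat the whole lattice, without expanding in the
disorder. We show that exact collinearity survives on a vanishing fraction
of the tetrahedra, and that the same is true even of coplanarity. This holds
in the ground states and in all metastable states at once. We then show
that the extensive degeneracy is completely lifted, and we construct
exponentially many valleys whose barriers are not limited by the disorder
strength. The results are stated and discussed first; the proofs are given
in the appendices.

We take $N=16L^3$ unit spins in a periodic cube of $L^3$ cubic cells,
$L\ge3$. In units of the mean exchange the Hamiltonian is
\begin{equation}
H=\sum_{\langle ij\rangle}J_{ij}\,\bs_i\cdot\bs_j
 =\frac12\sum_p|\vec L_p|^2-N
  +\sum_{\langle ij\rangle}\delta_{ij}\,\bs_i\cdot\bs_j ,
\end{equation}
where $J_{ij}=1+\delta_{ij}$ and $\vec L_p$ is the sum of the spins of
tetrahedron $p$. As in Ref.~\cite{BGHM}, the $\delta_{ij}$ are independent
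and uniform on $[-\delta_0,\delta_0]$. We allow any $0<\delta_0\le1$.
Throughout, $C$ and $c$ are positive constants that depend only on
$\delta_0$ and may change from line to line. An overline denotes the
disorder average and angular brackets the thermal average.

The chirality of three spins is
$\chi_{ijk}=\bs_i\cdot(\bs_j\times\bs_k)$. Let $\rho(\eta)$ be the fraction
of the $2N$ triangles of the lattice on which $|\chi_{ijk}|\le\eta$. Our
main result is the following.

\medskip
(I) \emph{Let $\lambda\ge3$ and $\eta=e^{-\lambda}$. With probability at
least $1-5/N$, every local minimum of $H$ satisfies}
\begin{equation}
\rho(\eta)\le C\ln\lambda\left(\frac{\ln\lambda}{\lambda}+\frac1L\right).
\label{main}
\end{equation}
\emph{The same bound holds for $\overline{\langle\rho(\eta)\rangle}$ at
every temperature $0<T\le\eta^2$.}
\medskip

The choice $\lambda=L\ln L$ shows that at most $CN^{2/3}\ln N$ triangles,
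and hence at most that many tetrahedra, are coplanar. Letting $L\to\infty$
first and then $\eta\to0$ shows that no limiting distribution of the
chirality has a delta function at zero. The distribution $P(w)$ of
$w=\bs_i\cdot\bs_j$, used in Ref.~\cite{BGHM} to detect collinearity, is
controlled as well. Since $|\chi_{ijk}|\le|\bs_i\times\bs_j|$, the fraction
of bonds with $1-w^2\le\eta^2$ is at most $\rho(\eta)$. The peaks of $P(w)$
at $w=\pm1$ therefore contain no delta function, even at $T=0$.

We turn to the degeneracy. Let $s(T)$ be the disorder averaged Gibbs
entropy per spin, measured relative to the uniform probability measure on
the spheres.

\medskip
(II) \emph{With probability at least $1-5/N$, the Hessian of $H$ at every
local minimum has at most $CN^{2/3}\ln N$ zero eigenvalues. Moreover, for
all $0<T\le1$,}
\begin{equation}
\limsup_{L\to\infty}\,|s(T)-\ln T|\le C .
\label{entropy}
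\end{equation}

The pure magnet has of order $N/2$ zero modes~\cite{MC}.
Equation~(\ref{entropy}) says more than their disappearance, because a
finite density of anharmonic soft modes would also change the coefficient
of $\ln T$. In terms of the specific heat $C_v=T\,ds/dT$, it states that
$\int_T^1(C_v-1)\,dT'/T'$ stays bounded as $T\to0$ in the thermodynamic
limit. The value $C_v=1$ found numerically~\cite{SC,ACSS} is thus exact as
a low temperature average over $\ln T$.

Our last result concerns the landscape.

\medskip
(III) \emph{Let $B\ge2$ satisfy $B^3\ln B\le c\ln N$, and put
$M=N\exp(-CB^3\ln B)$. With probability at least $1-4/\sqrt N$, there are
at least $2^M$ local minima such that every continuous path between two of
them rises at least $B$ above the energies of both. On the same event,
every coplanar configuration lies at least $BM$ above the ground state.}
\medskip

For fixed $B$ the number of valleys is exponential in $N$, and the energy
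cost of global collinearity or coplanarity is extensive. One may also take
$B$ of order $(\ln N/\ln\ln N)^{1/3}$. Barriers between valleys are
therefore unbounded at any fixed $\delta_0$.

Two mechanisms lie behind these results. The first creates chirality in
rare regions, in the spirit of Griffiths~\cite{Griffiths}. A noncoplanar
cluster and its mirror image form a two-level system, an idea that goes
back to Villain~\cite{Villain77}. At weak disorder such a cluster cannot be
isolated by weak bonds, since there are none, and its surroundings can
exert forces much larger than $\delta_0$. We isolate it by frustration
instead. Closed loops of alternating spins can rotate freely in the pure
magnet, and the whole lattice can be divided into such
loops~\cite{Villain79,MC,Lee}. We show that a thick layer of slightly
strengthened loops screens the cluster from every exterior configuration.

The second mechanism spreads chirality from the rare regions to the rest of
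the lattice. In a stationary state the torque on each spin vanishes. Where
a coplanar region meets a noncoplanar one, this imposes more conditions
than the spins have freedom to meet, and generic couplings do not satisfy
them. We make this quantitative by a first moment estimate of the
Kac--Rice type, familiar from the counting of metastable states in mean
field spin glasses~\cite{BM}. The new step is to weight the states so that
the estimate bounds the spatial variation of the logarithm of the chirality.

We conclude that the collinear selection found for one tetrahedron can
persist on the lattice only as an approximate tendency. Because they rest
on rare regions, our constants deteriorate very quickly as $\delta_0\to0$.
The bounds are asymptotic, and do not estimate canting angles in samples of
the size simulated so far. They also do not show that the three global
rotations are the only zero modes, as expected in Ref.~\cite{ACSS}.
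Finally, proofs of a spin glass transition at positive temperature and of
the absence of long range nematic order remain to be found.

\appendix

\section{}\label{A}

We construct the rare regions and prove (III). Call a spin \emph{interior}
to a set of tetrahedra if both of its tetrahedra belong to the set. For
every integer $R\ge1$ we shall find a set of at most $CR^3$ tetrahedra,
called a \emph{patch}, a closed interval for each of its couplings, and a
continuous function $\Phi$ of its interior spins. The function $\Phi$
takes both signs, and vanishes if the interior spins are coplanar. The
patch is \emph{active} if its couplings lie in their intervals. It has two
properties, shared by all its translates by cubic lattice vectors:

(a) It is active with probability at least $\exp[-CR^3\ln(2R)]$.

(b) If it is active, any configuration with $\Phi=0$ can be changed on the
interior spins so that $\Phi$ has either prescribed sign and $H$ decreases
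by at least $cR$.

\emph{Rings.} The tetrahedra are the vertices of a diamond lattice and the
spins are its edges. Take the vertices to be the points with even
coordinates whose sum is divisible by $4$, together with their translates
by $(1,1,1)$. The vertices in a plane of odd $z$ form a square lattice with
basis $(2,\pm2,0)$. Each side of a square corresponds to two diamond edges,
which meet just above or below the plane, and every diamond edge occurs in
exactly one side. The squares centred at $(3,1,1)+4\mathbb Z^3$ and
$(3,3,3)+4\mathbb Z^3$ form a checkerboard in each plane. They therefore
partition the spins into \emph{rings} of eight. Each tetrahedron consists
of two consecutive spins from each of two rings.

The rings centred at $(3,1,1)$ and $(3,3,3)$ meet at $(4,2,2)$. We call
their union, and each of its translates by $4\mathbb Z^3$, a \emph{cell}.
Cells are connected. Cells adjacent along $x$, $y$ or $z$ are joined by a
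bond, through the tetrahedra $(5,1,1)$, $(3,3,1)$ and $(2,2,4)$
respectively. Fix signs $\sigma_i=\pm1$ that alternate around every ring
and put $\bn_i=\sigma_i\bs_i$. If $\bn$ is constant on each of the two
rings through $p$, then $\vec L_p=0$.

\emph{The core.} For six unit vectors define
\begin{equation}
f=\tfrac12\left(|\bv_1-\bv_2-\bv_4|^2+|\bv_2-\bv_3-\bv_5|^2
 +|\bv_3-\bv_1-\bv_6|^2\right)
 =\sum_{(ab)}\left(\tfrac12+\epsilon_{ab}\,\bv_a\cdot\bv_b\right),
\end{equation}
where the sum has nine terms and $\epsilon_{ab}=\pm1$. At the zeros of $f$
one has $\bv_1\cdot\bv_2=\bv_2\cdot\bv_3=\bv_3\cdot\bv_1=1/2$, so that
$\bv_1\cdot(\bv_2\times\bv_3)=\pm1/\sqrt2$; both signs occur. By
compactness, $f\ge f_0>0$ whenever $\bv_1,\bv_2,\bv_3$ are coplanar.

The core consists of ten cubes of $R^3$ cells, arranged in one layer and
labelled
\[
\begin{array}{cccc}
 &4&4& \\ 6&1&2&5\\ 6&3&3&5
\end{array}
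\]
The cubes labelled $a$ form a rectangular box, cluster $a$. Each of the
nine pairs $(ab)$ shares one face. Across it we choose $R^2$ \emph{contact
bonds}, one for each pair of facing cells. Let $\vec m_a$ be the mean of
$\bn$ over cluster $a$, and set
\begin{equation}
\Phi=\vec m_1\cdot(\vec m_2\times\vec m_3),\qquad
F_0=\sum_{\text{bonds within clusters}}(1-\bn_i\cdot\bn_j),\qquad
F_1=\sum_{\text{contact bonds}}
 \left(\tfrac12+\epsilon_{ab}\,\bn_i\cdot\bn_j\right).
\end{equation}
Giving the clusters constant values at a zero of $f$ makes $F_0=F_1=0$,
with either sign of $\Phi$. We call these the \emph{ideal} core states.

Suppose that $\Phi=0$. Choose unit vectors with
$\vec m_a=|\vec m_a|\bv_a$ and with $\bv_1,\bv_2,\bv_3$ coplanar. Then
$|\bn_i-\bv_a|\le2|\bn_i-\vec m_a|$. On a box in $\mathbb Z^3$ with sides
between $R$ and $2R$, the discrete trace and Poincar\'e inequalities give,
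for any function $y$ of zero mean,
\[
\sum_{\rm faces}|y|^2\le\frac CR\sum|y|^2+CR\sum|\nabla y|^2
\le CR\sum|\nabla y|^2 .
\]
This applies to a cluster on choosing one site in each cell, because cells
are connected and adjacent cells are joined. Hence the sum of
$|\bn_i-\bv_a|^2$ over the ends of the contact bonds is at most $CRF_0$.
The Cauchy--Schwarz inequality gives
$F_1\ge R^2f_0-C_0R^{3/2}\sqrt{F_0}$ with an absolute constant $C_0$. For a
small absolute constant $0<\kappa\le1$ we obtain
\begin{equation}
G\equiv F_0+\frac\kappa R F_1
\ge R\left(\kappa f_0-\tfrac14C_0^2\kappa^2\right)\equiv gR>0
\qquad\text{if }\Phi=0 .
\label{core}
\end{equation}

\emph{Screening.} Consider the reference couplings
$\delta_{ij}=-\frac12\delta_0\sigma_i\sigma_jK_{ij}$. Here $K_{ij}=1$ on
bonds along rings and on bonds within clusters,
$K_{ij}=-\kappa\epsilon_{ab}/R$ on contact bonds, and $K_{ij}=0$ otherwise.
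Let $\mathcal T_k$ be the set of tetrahedra centred in a cube of half-side
$r_k=r_0+kr_*$ around the core. We take $r_0\le CR$ so that all core spins
are interior to $\mathcal T_0$, and $r_*$ equal to ten ring diameters. Up
to a constant, the energy of the bonds in $\mathcal T_k$ is
\begin{equation}
E_k=\frac12\sum_{p\in\mathcal T_k}|\vec L_p|^2
+\frac{\delta_0}2\Big[G+{\sum}'(1-\bn_i\cdot\bn_j)\Big],
\end{equation}
where the primed sum runs over the ring bonds of $\mathcal T_k$ outside the
core. For a configuration with $\Phi=0$, Eq.~(\ref{core}) gives
$\delta_0gR/2\le E_0\le E_1\le\cdots$. Also $E_k\le Cr_k^3$.

Given $k$, put the core in the ideal state of the prescribed sign. Reset
every other ring that has a site in the cube of half-side $r_k+r_*/2$, by
making $\bn$ constant on it and equal to one of its old values. Only spins
interior to $\mathcal T_{k+1}$ change, and $E_k$ becomes zero. In the shell
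$\mathcal T_{k+1}\setminus\mathcal T_k$ no ring term increases. The vector
$\vec L_p$ vanishes if both rings through $p$ are reset and is unchanged if
neither is. If just one is reset, $p$ has a site outside the cube, so the
reset ring lies entirely in the shell. The squared change of $\vec L_p$ is
then at most a constant times the old sum of $1-\bn_i\cdot\bn_j$ around
that ring. Each ring meets eight tetrahedra, so the new value of $E_{k+1}$
obeys
\begin{equation}
E'_{k+1}\le\frac{C_1}{\delta_0}\,(E_{k+1}-E_k),
\label{hole}
\end{equation}
with $C_1$ absolute. We use this as in the hole-filling
technique~\cite{Widman}. Take $k_*=C_2R$, with an integer $C_2$ that is
large in terms of $\delta_0$. Since $E_0\ge\delta_0gR/2$ and
$E_{k_*}\le Cr_{k_*}^3$, there is a $k<k_*$ with
$E_{k+1}\le[1+\delta_0/(2C_1)]E_k$. For this $k$, Eq.~(\ref{hole}) gives
$E'_{k+1}\le E_k/2$. The energy thus falls by at least
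$E_k/2\ge\delta_0gR/4$.

Let the patch be $\mathcal T_{k_*}$, and allow each of its couplings to
differ from the reference value by at most $cR^{-2}$. There are at most
$CR^3$ couplings, so for small $c$ the energy still falls by
$\delta_0gR/8$. This proves (a) and (b).

\emph{Proof of (III).} Choose $R\le CB$ so that the decrease in (b) is at
least $B$, and place $cN/R^3$ disjoint patches in the lattice. They are
active independently. By (a), and with suitable constants in (III), the
mean number of active patches is at least $2M$ and at least $\sqrt N$. By
Chebyshev's inequality, at least $M$ are active with probability at least
$1-4/\sqrt N$.

Assign a sign $\zeta_a$ to each active patch $a$. Minimise $H$ over the
nonempty compact set $\mathcal K_\zeta$ on which $\zeta_a\Phi_a\ge0$ for
all $a$. By (b), any point of $\mathcal K_\zeta$ with some $\Phi_a=0$ lies
at least $B$ above this minimum. The minimiser is therefore interior to
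$\mathcal K_\zeta$ and is a local minimum of $H$. A path from it to the
minimiser for another $\zeta$ must pass through such a point, and the same
holds starting from the other end. Finally, a coplanar configuration has
all $\Phi_a=0$, and applying (b) to each active patch lowers its energy by
at least $BM$. This proves (III).

\emph{Flat patches.} We shall need one more property, for $R=1$. Call a set
of spins $\varepsilon$-\emph{flat} if there is a unit vector $\vec e$ with
$|\bs_i\cdot\vec e\,|\le\varepsilon$ for all of them.

(c) There is an $\varepsilon=\varepsilon(\delta_0)>0$ such that the
interior of an active patch is not $\varepsilon$-flat in any local minimum.
Its thermal probability of being $\varepsilon$-flat is at most $Ce^{-c/T}$.

Hold all other spins fixed. Suppose that the interior spins are coplanar,
stationary, and have a nonnegative Hessian. We use the standard fact that
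such a point is a global minimum~\cite{Journee,BVB}, and recall its proof.
Write $\sum_jJ_{ij}\bs_j=-\mu_i\bs_i$ and
$Q(z)=\frac12\sum_i\mu_iz_i^2+\sum_{\langle ij\rangle}J_{ij}z_iz_j$, for
$z$ supported on the interior. A finite change $\vec\Delta_i$ of unit spins
obeys $2\vec\Delta_i\cdot\bs_i=-|\vec\Delta_i|^2$, so it changes $H$ by
exactly $Q(\Delta^x)+Q(\Delta^y)+Q(\Delta^z)$. Small tilts out of the plane
show that $Q\ge0$. No change of the interior spins can then lower $H$,
contrary to (b). Now the allowed couplings and the patch configurations
that are stationary in the interior, with nonnegative Hessian, form a
compact set. It contains no coplanar interior, which gives the first claim.

For small $\varepsilon$, (b) and continuity put every $\varepsilon$-flat
interior at least $c$ above the minimum with the other spins fixed. The
configurations within $c/2$ of that minimum have measure bounded below,
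since $H$ is Lipschitz. This gives the second claim.

\section{}\label{B}

We derive the first moment estimate. Fix $\eta=e^{-\lambda}$ with
$\lambda\ge3$. For any sites $i,j,k$ put $u_{ij}=|\bs_i\times\bs_j|$ and
\begin{equation}
d_{ij}=\eta+u_{ij},\qquad
D_{ijk}=|\chi_{ijk}|+\eta\max(d_{ij},d_{jk},d_{ik}),\qquad
\omega_{ijk}=\ln(12/D_{ijk}).
\end{equation}
The sine $u$ of the angle between two lines obeys the triangle inequality,
and so does $d$. We have $\eta\le d\le2$, $\eta^2\le D\le3$ and
$1\le\omega\le3\lambda$. If every spin moves by at most $\eta$, then
$u_{ij}$ changes by at most $2\eta$ and $\chi_{ijk}$ by at most
$9\eta\max d$. Hence $d$, $D$ and $\omega$ change by bounded factors. The
torques are $\vec\tau_i=\bs_i\times\sum_jJ_{ij}\bs_j$, and we write
$\Theta=\eta^{-2}\sum_i|\vec\tau_i|^2$.

Cut the periodic cube open. The \emph{seam} consists of the $O(L^2)$ sites
within one lattice constant of its faces, and $N'$ is the number of other
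sites. A \emph{sweep} assigns to the site at $\vec r$ the height
$\vec v\cdot\vec r$, where $\vec v$ is one of the $48$ signed permutations
of $(1,2,4)$. The four sites of a tetrahedron have distinct heights. By
tetrahedral symmetry each of their $24$ orderings occurs in exactly two
sweeps.

A site $i$ has neighbours $1,2,3$ in one tetrahedron and $1',2',3'$ in the
other, with $a'$ opposite to $a$. If $i$ is off the seam, exactly one site
of each pair $a,a'$ is lower than $i$. These three sites are the
\emph{predecessors} of $i$. All eight possible triples occur as the sweep
varies. In every sweep, $i$ is among the two highest sites of exactly one
of its tetrahedra. We call the two lowest sites of that tetrahedron the
\emph{base} of $i$.

A \emph{scheme} consists of a sweep and, for each $i$ off the seam, a pair
$\{j,k\}$ and an ordered pair $(l,m)$ of its predecessors. The two pairs
may coincide. There are at most $48\cdot18^N$ schemes. For each, define
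\begin{equation}
W=\prod_i\frac{D_{ijk}}{D_{ilm}}\,\frac{d_{lm}}{d_{il}},\qquad
\Omega=\prod_i\omega_{ilm}^{-3},
\end{equation}
with products over the sites off the seam. If $dS$ is the uniform
probability measure on configurations, then
\begin{equation}
\overline{\int dS\;W\,\Omega\,e^{-\Theta}}\le(C\eta^2)^{N'} .
\label{moment}
\end{equation}

To prove this we first average over the couplings at fixed spins. In
$\vec\tau_i$, the couplings $J_{ij}$ and $J_{ik}$ multiply vectors of
lengths $u_{ij}$ and $u_{ik}$ that span a parallelogram of area
$|\chi_{ijk}|$. By Gaussian integration, the average of
$\exp(-|\vec\tau_i|^2/\eta^2)$ over these two couplings is at most
\begin{equation}
\min\left\{1,\frac{C\eta}{u_{ij}},\frac{C\eta}{u_{ik}},
\frac{C\eta^2}{|\chi_{ijk}|}\right\}\le\frac{C\eta^2}{D_{ijk}},
\label{torque}
\end{equation}
whatever the other couplings are. Here we used
$D_{ijk}\le|\chi_{ijk}|+\eta(\eta+u_{ij}+u_{ik})$. Drop the torques on the
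seam and apply Eq.~(\ref{torque}) in order of increasing height. When $i$
is reached, the factors containing $\vec\tau_j$ and $\vec\tau_k$ have been
removed, so $J_{ij}$ and $J_{ik}$ appear only in $\vec\tau_i$. Thus
$\overline{e^{-\Theta}}\le\prod_iC\eta^2/D_{ijk}$.

We next integrate over the spins in order of decreasing height. It suffices
to show that, for all $\bs_l$ and $\bs_m$,
\begin{equation}
\int d\bs_i\;\frac{d_{lm}}{d_{il}\,D_{ilm}\,\omega_{ilm}^3}\le C .
\label{volume}
\end{equation}
Use polar angles $\theta,\phi$ about $\bs_l$, with $\bs_m$ at $\phi=0$, and
let $t=\sin\theta\,|\sin\phi|$. Then $|\chi_{ilm}|=u_{lm}t$ and
$t\le\sin\theta\le d_{il}$, which gives
\[
\tfrac12\,d_{lm}(\eta+t)\le D_{ilm}\le2(\eta+t).
\]
The integral is therefore at most
$C\int d\theta\,d\phi\,(\eta+t)^{-1}\ln^{-3}[6/(\eta+t)]$. The set of
angles with $t\le2^{-r}$ has Lebesgue measure at most $C(1+r)2^{-r}$.
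Splitting the range of $\eta+t$ dyadically bounds the integral by
$C\sum_{r\ge0}(1+r)^{-2}$. This proves Eqs.~(\ref{volume})
and~(\ref{moment}).

By Markov's inequality and a sum over schemes, with probability at least
$1-e^{-N}$ the integral in Eq.~(\ref{moment}) is at most $C^N\eta^{2N'}$
for every scheme. Now take any configuration, and restrict the integral to
those in which each spin differs from it by at most $\eta$. This set has
measure $(\eta^2/4)^N$. On it $W\Omega$ changes by a factor of at most
$C^N$, and each torque changes by at most $24\eta$. Since
$\Omega\ge(3\lambda)^{-3N}$ and $N-N'\le CN/L$, we obtain
\begin{equation}
\ln W\le\Gamma\equiv CN\left(\ln\lambda+\frac\lambda L\right)+2\Theta .
\label{pointwise}
\end{equation}
With probability at least $1-e^{-N}$, this holds for all schemes and all
configurations together.

\section{}\label{C}

We prove (I), working on the event where Eq.~(\ref{pointwise}) holds. Each
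logarithm below is at most $C\lambda$ in modulus, so terms that touch the
seam contribute at most $CL^2\lambda\le C\Gamma$ in total.

\emph{Two choices of scheme.} For a triangle let $\alpha$ be the logarithm
of the ratio of its largest $d$ to its smallest. In a given sweep take both
pairs of $i$ to be its base, ordered so that $d_{il}\le d_{im}$. Then
$\ln W=\sum_i\ln[d_{lm}/\min(d_{il},d_{im})]$. On summing over the $48$
sweeps, every triangle occurs eight times with each of its sides as base.
If its three values of $d$ are $x\le y\le z$, the three choices of base
contribute
\[
\ln\frac xy+\ln\frac yx+\ln\frac zx=\alpha .
\]
Hence the sum of $\alpha$ over all triangles is at most $C\Gamma$.

For each of the eight predecessor triples $P$ of a site $i$, define
\begin{equation}
\beta_i(P)=\ln\frac{\max_{j,k\in P}D_{ijk}}{\min_{l,m\in P}D_{ilm}}\ge0 ,
\end{equation}
where the maximum runs over all pairs and the minimum over pairs that form
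a triangle with $i$. In a given sweep choose the pairs that attain these
extrema. Each triangle is used at most once, by its highest site, so
$\sum_i\beta_i\le\ln W+\sum\alpha\le C\Gamma$. Let $\gamma_i$ be the sum of
$\alpha$ over the six triangles at $i$ plus the sum of the eight
$\beta_i(P)$. Summing over sweeps gives
\begin{equation}
\sum_i\gamma_i\le C\Gamma .
\label{variation}
\end{equation}

\emph{Comparison at one site.} We need the inequality
\begin{equation}
d_{ij}D_{ikl}\le3(d_{ik}+d_{il})(D_{ijk}+D_{ijl}).
\label{cramer}
\end{equation}
Its left side is at most
$u_{ij}|\chi_{ikl}|+\eta|\chi_{ikl}|+\eta d_{ij}(d_{ik}+d_{il})$. Cramer's
rule for the projections of $\bs_j,\bs_k,\bs_l$ on the plane normal to
$\bs_i$ gives
$u_{ij}|\chi_{ikl}|\le u_{ik}|\chi_{ijl}|+u_{il}|\chi_{ijk}|$. The other
two terms are bounded using $|\chi_{ikl}|\le d_{ik}d_{il}$ and
$\eta\max(d_{ij},d_{ik})\le D_{ijk}$. This proves Eq.~(\ref{cramer}).

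Fix $i$ and write $x\lesssim y$ for $x\le Ce^{C\gamma_i}y$. Call $x$ and
$y$ comparable if $x\lesssim y\lesssim x$. By the definition of $\alpha$,
the numbers $d_{i1},d_{i2},d_{i3}$ are comparable. The triple $\{1,2,3\}$
shows that $D_{i12},D_{i13},D_{i23}$ are comparable. The triples
$\{1,2,3'\}$, $\{1,2',3\}$ and $\{1',2,3\}$ then give
\begin{equation}
D_{iab'}\lesssim D_{i12}\qquad(a\ne b).
\label{mixed}
\end{equation}
Equation~(\ref{cramer}) with $(j,k,l)=(3',1,2)$ now yields
$d_{i3'}\lesssim d_{i1}$. The two tetrahedra may be exchanged, so all six
$d_{ij}$ at $i$ are comparable. Equation~(\ref{cramer}) with
$(j,k,l)=(3,1',2')$ then yields $D_{i1'2'}\lesssim D_{i12}$. Exchanging the
tetrahedra again, the values of $D$ on all six triangles at $i$ are
comparable.

\emph{Blocks.} Pack the lattice with cubic \emph{blocks} of $h^3$ cells.
For large $h$ a block contains $ch^3$ disjoint patches with $R=1$. By (a)
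we can choose $h$ so that a block has $n=16h^3\le C\ln\lambda$ sites and
contains no active patch with probability at most $\lambda^{-2}$. We may
assume that $\lambda$ is large and that $h<L$, since otherwise
Eq.~(\ref{main}) holds trivially for large $C$. The number of blocks with
no active patch has mean and variance at most $N/\lambda^2$. It therefore
exceeds $N/\lambda$ with probability at most $4/N$.

Call a block \emph{smooth} if the sum of $\gamma_i$ over its sites is at
most $c_1\lambda$, where $c_1$ is a small constant. By
Eq.~(\ref{variation}), at most $C\Gamma/\lambda$ blocks are not smooth. A
block is connected, and adjacent sites share a bond and a triangle. We may
therefore multiply the single-site comparisons along self-avoiding paths.
In a smooth block the accumulated factor is at most
$C^ne^{Cc_1\lambda}\le\eta^{-1/8}$.

Suppose that a smooth block touches a triangle with $|\chi|\le\eta$. That
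triangle has $D\le3\eta$. Using also Eq.~(\ref{mixed}), we get
$|\chi_{ijk}|\le3\eta^{7/8}$ for every site $i$ of the block and all
neighbours $j,k$ of $i$ that are not opposite. There are two cases.

(i) Some bond touching the block has $d\le\eta^{1/4}$. Then all such bonds
have $d\le\eta^{1/8}$, and all spins of the block lie within
$n\eta^{1/8}$ of one line.

(ii) All these bonds have $d>\eta^{1/4}$, and so $u\ge\eta^{1/4}/2$. For
$j,k$ as above, the sine of the angle between $\bs_i\times\bs_j$ and
$\bs_i\times\bs_k$ is $|\chi_{ijk}|/(u_{ij}u_{ik})\le12\eta^{3/8}$. Any two
bonds touching the block are linked by at most $2n$ such steps. Their
normals therefore agree, up to sign, to within $Cn\eta^{3/8}$, and each
spin is orthogonal to the normals of its own bonds.

In both cases the block is $Cn\eta^{1/8}$-flat. For large $\lambda$ it is
thus $\varepsilon$-flat, with $\varepsilon$ as in (c).

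In a local minimum, (c) shows that such a block has no active patch. A
triangle with $|\chi|\le\eta$ must then touch a block that is not smooth, a
block with no active patch, or one of the at most $CNh/L$ sites left over
by the packing. Consequently
\begin{equation}
\rho(\eta)\le C\left(\frac{n\Gamma}{N\lambda}+\frac n\lambda+\frac hL\right).
\label{count}
\end{equation}
Since $\Theta=0$ in a local minimum, this is Eq.~(\ref{main}). The
exceptional couplings have probability at most $e^{-N}+4/N\le5/N$.

At positive temperature, integration by parts on the sphere gives
\begin{equation}
\langle|\vec\tau_i|^2\rangle
=-2T\Big\langle\bs_i\cdot\sum_jJ_{ij}\bs_j\Big\rangle\le24\,T ,
\label{virial}
\end{equation}
so $\langle\Theta\rangle\le24N$ for $T\le\eta^2$. We must now add to
Eq.~(\ref{count}) the contribution of $\varepsilon$-flat blocks that do
contain an active patch. By (c) its thermal average is at most
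$Ce^{-c/T}\le C/\lambda$. The exceptional couplings add at most $5/N$ to
$\overline{\langle\rho\rangle}$. This completes the proof of (I).

\section{}\label{D}

We prove (II), starting with the zero modes. The pairs of couplings and
configurations with vanishing torques form a real algebraic set, which is a
finite union of smooth manifolds~\cite{Whitney}. By Sard's theorem, almost
every set of couplings is a regular value of the projection from each of
these manifolds to the space of couplings. Take such couplings and a
stationary state with Hessian $\mathcal H$. For every variation $\dot J$
there is then a tangent vector $\dot S$ with
\[
\mathcal H\dot S+\sum_{\langle ij\rangle}\dot J_{ij}\,
\nabla(\bs_i\cdot\bs_j)=0 .
\]
Taking the scalar product with a zero mode $\xi$ shows that
$\vec\xi_i\cdot\bs_j+\vec\xi_j\cdot\bs_i=0$ on every bond. Also
$\vec\xi_i\cdot\bs_i=0$. On a triangle with $\chi_{ijk}\ne0$, the vector
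$\vec\xi_i$ is thus determined by $\vec\xi_j$ and $\vec\xi_k$. Following a
sweep, $\xi$ is determined by its values on the seam and on the sites whose
spins are coplanar with their bases. By (I) with $\lambda=L\ln L$, there
are at most $CN^{2/3}\ln N$ such sites in every local minimum, with
probability at least $1-5/N$.

For the lower bound on the entropy, fix all spins but one. That spin feels
a field of magnitude at most $12$, so its probability density is at most
$1+24/T$. Conditioning does not increase entropy, and the chain rule gives
$s(T)\ge-\ln(1+24/T)\ge\ln T-\ln25$.

For the upper bound we may assume $T\le e^{-12}$, because $s\le0$. Put
$\eta=\sqrt T$. Choose a scheme in which both pairs of each site are its
base, in a fixed order. For any positive function $F$, the entropy is at
most $\ln\int dS\,F-\langle\ln F\rangle$. Take $F=W\Omega e^{-\Theta}$ and
average over the disorder. Jensen's inequality and Eqs.~(\ref{moment})
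and~(\ref{virial}) give
\begin{equation}
Ns(T)\le N'\ln(CT)+24N
+\sum_i\overline{\langle\ln d_{il}-\ln d_{lm}\rangle}
+3\sum_i\overline{\langle\ln\omega_{ilm}\rangle}.
\end{equation}
All bonds of the periodic lattice are equivalent by symmetry, as are all
triangles. The first sum therefore vanishes. Each term of the second equals
\[
\int_1^{3\lambda}\frac{dx}{x}\,{\rm Prob}(\omega>x),
\]
where the probability is over both couplings and spins. The ranges
$1\le x\le6$ and $\lambda\le x\le3\lambda$ contribute at most $\ln18$. For
$6\le x\le\lambda$, the event $\omega>x$ implies $|\chi|\le e^{3-x}$, and
$e^{3-x}\ge\sqrt T$. The thermal part of (I) bounds its probability by
$C\ln x\,(x^{-1}\ln x+L^{-1})$. As $L\to\infty$ the integral is thus
bounded by a constant independent of $T$. Since $N'/N\to1$,
Eq.~(\ref{entropy}) follows.

\end{document}
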